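\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ch}{\overline{\mathfrak a}_+}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\zero}{\underline{0}}

\begin{document}

\title[Fatou theorem and its converse in arbitrary rank]{The pointwise Fatou theorem and its converse on symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

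\begin{abstract}
We characterize the boundary points at which a positive eigenfunction of the Laplace-Beltrami operator on a Riemannian symmetric space of noncompact type, of any rank, has an admissible or a restricted admissible limit. The limit exists if and only if the boundary measure has one and the same strong derivative in each member of an explicit family of Weyl translates of the big Bruhat cell, and no member of the family can be omitted. In rank one the family has a single member, and we recover the theorem of Ramey and Ullrich in the form given to it by Ray and Sarkar. For harmonic functions the one-chart statement is false on every space of higher rank. We also find the exact range of $p$ for which Poisson integrals converge at all $L^p$-Lebesgue points, and we prove a theorem of Loomis-Rudin type at the bottom of the spectrum.
\end{abstract}
\maketitle

\section{Introduction}
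All measures in this article are positive Borel measures which are finite on compact sets, and the zero function is counted among the positive eigenfunctions. A positive harmonic function on the upper half space $\R^{l+1}_+$ is, up to a multiple of the last coordinate, the Poisson integral of a measure $\mu$ on $\R^l$. Fatou's theorem says that the function has a limit at each boundary point where $\mu$ is differentiable, and positivity makes the converse true as well. For limits along the normal and symmetric derivatives the converse is due to Loomis \cite{L} and Rudin \cite{Ru1}. For nontangential limits it is due to Loomis when $l=1$, and to Ramey and Ullrich in general.

\begin{theorem}[{\cite[Theorem 2.2]{RU}}]\label{RU}
A positive harmonic function on $\R^{l+1}_+$ with boundary measure $\mu$ has nontangential limit $L\in[0,\infty)$ at $x_0\in\R^l$ if and only if $\mu$ has strong derivative $L$ at $x_0$, that is, $\mu(x_0+tB)/|tB|\to L$ as $t\to0$, for every open ball $B\subset\R^l$.
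\end{theorem}

Brossard and Chevalier \cite{BC} relaxed the positivity assumption. Ray and Sarkar carried the theorem over to harmonic $NA$ groups, and with them to all symmetric spaces of noncompact type and rank one (see also \cite{De}).

\begin{theorem}[{\cite[Theorem 4.2]{RS}}]\label{RS}
On a harmonic $NA$ group, let $u$ be a positive eigenfunction of the Laplace-Beltrami operator with eigenvalue $\beta^2-\rho^2$, $\beta>0$. Then $a^{\beta-\rho}u(n,a)$ has admissible limit $L\in[0,\infty)$ at $n_0\in N$ if and only if the boundary measure of $u$ has strong derivative $L$ at $n_0$.
\end{theorem}

Our purpose is to solve the same problem on a symmetric space $X=G/K$ of noncompact type and arbitrary rank. The terminology used below is explained in Section 2. In higher rank Kor\'anyi \cite{Ko} distinguished admissible convergence, which takes place along a Weyl chamber, from restricted admissible convergence, which takes place along a geodesic. Almost everywhere convergence of Poisson integrals was established, in increasing generality, by Helgason and Kor\'anyi \cite{HK}, Kor\'anyi \cite{Ko}, Lindahl \cite{Li}, Michelson \cite{Mi}, Stein \cite{St} and Sj\"ogren \cite{Sj1}. These theorems do not decide what happens at a prescribed point, and we know of no earlier criterion for this in higher rank.

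The obvious guess is wrong, because Poisson integrals in higher rank do not localize. On the product of two half planes the function
\[
u(x_1,y_1;x_2,y_2)=\frac{y_1}{(x_1-1)^2+y_1^2}\cdot\frac{y_2}{x_2^2+y_2^2}
\]
has a boundary measure which vanishes near the origin, and yet $u(0,y;0,y)\to1$ as $y\to0$.

Let us describe the correct statement in the case of a positive harmonic function $u$ and a geodesic $\exp(tH)\cdot o$, with $H$ in the positive Weyl chamber. The Furstenberg boundary is covered by copies of the nilpotent group $N$, one for each element $w$ of the Weyl group. Let $\mu^w$ be the boundary measure of $u$ read in the copy labelled by $w$. In that copy $\exp(tH)$ acts by an automorphism $\delta_{tw^{-1}H}$ of $N$, which may contract some directions and expand others, and which multiplies the Haar measure $m$ by $e^{-2t\rho(w^{-1}H)}$. Our main result (Theorem \ref{main}) says that \emph{$u$ has restricted admissible limit $L$ along the geodesic if and only if
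\begin{equation}\label{intro}
\lim_{t\to\infty}\frac{\mu^w(\delta_{tw^{-1}H}B)}{m(\delta_{tw^{-1}H}B)}=L
\end{equation}
for every ball $B\subset N$ and every $w$ with $\rho(w^{-1}H)\ge0$, and that none of these $w$ can be left out.} Thus one has to differentiate along exactly those Weyl conjugates of the dilation which do not expand volume. For generic $H$ they make up half of the Weyl group, and in rank one only the identity remains. Theorem \ref{main} also covers admissible convergence, and it applies to all positive eigenfunctions of the Laplace-Beltrami operator with $\beta>0$, whether or not they are joint eigenfunctions.

We then determine when the ordinary strong derivative suffices. For harmonic functions it does so only in rank one (Corollary \ref{onechart}). If the maximal function of the $p$-th power of the boundary function is finite at the point, it does so precisely for $p$ above an explicit critical exponent (Theorem \ref{local}). For example, on $SL(l,\R)/SO(l)$, Poisson integrals of $L^p$ functions converge in the direction of $\rho$ at all $L^p$-Lebesgue points if and only if $p>(l^3-l)/6-1$. Finally, Theorem \ref{bottom} treats the eigenvalue with $\beta=0$, which is excluded from Theorem \ref{RS}. There radial convergence, admissible convergence and the existence of a suitable symmetric derivative are equivalent in every rank.

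We take from \cite{RU} and \cite{RS} the method of rescaling and extracting normal limits. In those papers compactness comes from domination by the Hardy-Littlewood maximal function, which the example above rules out. We replace it by a contraction inequality (Lemma \ref{drift}), of the same form as the drift conditions used for Markov chains. The subsets of the Weyl group appearing in \eqref{intro} are known, in connection with domains of discontinuity, as metric thickenings \cite{KLP}. The idea of cutting the Poisson kernel into pieces and applying H\"older's inequality, which we use in Theorem \ref{local}, is an old one; see \cite{Li}, and \cite{FW} for Lebesgue points in Euclidean spaces.

The letters $c$ and $C$ stand for positive constants which need not be the same from line to line. Subscripts record what they depend on.

Section 2 contains the background on symmetric spaces and the definitions of limits and derivatives. Section 3 contains the estimates on which the proofs rest. The theorems are stated and proved in Section 4.

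\section{Preliminaries of symmetric spaces}
We refer to \cite{H1,H2} for the structure theory. Let $G$ be a connected semisimple Lie group with finite center and no compact factors, $K$ a maximal compact subgroup, $X=G/K$ and $o=K\in X$. Let $\cL$ be the Laplace-Beltrami operator of $X$. We fix a Cartan subspace $\fa$, of dimension $r$, and an open Weyl chamber $\fa_+$ with closure $\ch$. We write $a_Y=\exp Y$ for $Y\in\fa$, and $A=\exp\fa$. Let $\fg_\alpha$ be the root spaces, $\alpha_1,\dots,\alpha_r$ the simple roots, and $2\rho=\sum_{\alpha>0}(\dim\fg_\alpha)\alpha$. For $\xi\in\fa^*$ we put
\[
\xi_i=\frac{2\langle\xi,\alpha_i\rangle}{\langle\alpha_i,\alpha_i\rangle},\qquad\text{so that}\qquad\xi=\sum_{i=1}^r\xi_i\omega_i,
\]
where $\omega_1,\dots,\omega_r$ are the fundamental weights. We call $\xi$ dominant if all $\xi_i\geq0$, and regular if all $\xi_i>0$. We have $\rho_i=\dim\fg_{\alpha_i}+2\dim\fg_{2\alpha_i}$.

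Let $N^+$ and $N$ be the nilpotent groups belonging to the positive and to the \emph{negative} roots respectively. Then $X=NA\cdot o$. We denote the identity of $N$ by $\zero$ and its Haar measure by $m$. By a ball in $N$ we mean the exponential of an open Euclidean ball, with arbitrary center, in its Lie algebra. The automorphism $\delta_Y(n)=a_Yna_{-Y}$ of $N$ acts on $\fg_{-\alpha}$ as multiplication by $e^{-\alpha(Y)}$, and hence
\begin{equation}\label{volume}
m(\delta_YE)=e^{-2\rho(Y)}m(E).
\end{equation}

Let $M$ be the centralizer of $A$ in $K$. We represent the elements of the Weyl group $W$ by fixed elements of $K$; the choice does not affect any of our statements. The identity of $W$ is $1$ and its longest element is $w_0$. The Furstenberg boundary is the compact manifold $\cB=G/P$, where $P=MAN^+$. For $g\in G$, the map $n\mapsto gnP$ is a diffeomorphism of $N$ onto an open subset $\Omega_g$ of full measure in $\cB$, which we call the chart $g$. By the Bruhat decomposition, the $A$-invariant charts $\Omega_w$, $w\in W$, cover $\cB$, and the point $wP$ lies in no $\Omega_{w'}$ with $w'\neq w$. By compactness, we can fix once and for all a ball $B_0$ centered at $\zero$ such that
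\begin{equation}\label{cover}
\cB=\bigcup_{w\in W}wB_0P.
\end{equation}

The Iwasawa projection $h:G\to\fa$ is defined by $g\in Ka_{h(g)}N^+$. It satisfies
\begin{equation}\label{iwasawa}
h(KgMa_YN^+)=\{h(g)+Y\},\qquad h(gg')-h(g')\in h(gK).
\end{equation}
For dominant $\xi$, $x=g_1\cdot o\in X$, $g\in G$ and $n\in N$ we define
\[
\cP_\xi(x,g)=e^{-(\xi+\rho)(h(g_1^{-1}g))},\quad p_\xi(x,gP)=\frac{\cP_\xi(x,g)}{\cP_\xi(o,g)},\quad q_\xi(n)=\cP_\xi(o,n).
\]
Thus $p_\xi$ and $q_\xi$ are the Poisson kernels on $\cB$ and on $N$. Clearly $\cP_\xi(g'x,g'g)=\cP_\xi(x,g)$, and \eqref{iwasawa} gives
\begin{equation}\label{kernel}
\cP_\xi(n_1a_Yo,n)=e^{(\xi+\rho)(Y)}q_\xi\left(\delta_{-Y}(n_1^{-1}n)\right).
\end{equation}
We need three classical facts. The first two are due to Harish-Chandra \cite[Chapter IV, \S6]{H2}:
\begin{gather}
\omega_i(h(n))\ge0\ \text{ for all $i$ and $n\in N$, and hence }\ 0<q_\xi\le1;\label{HC}\\
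{\bf c}(\xi):=\int_Nq_\xi\,dm<\infty\ \text{ for regular }\xi.\label{cfunction}
\end{gather}
We normalize $m$ by ${\bf c}(\rho)=1$. The third is the rank one formula \cite[Chapter IX, Theorem 3.8]{H1}: for $V\in\fg_{-\alpha_i}$ and $Z\in\fg_{-2\alpha_i}$,
\begin{equation}\label{rankone}
q_\xi(\exp(V+Z))=\left((1+c_i\|V\|^2)^2+c_i'\|Z\|^2\right)^{-(\xi_i+\rho_i)/4}.
\end{equation}

For $\beta\ge0$, let $S_\beta$ be the set of dominant $\xi$ with $\|\xi\|=\beta$. The following description of positive eigenfunctions is due to Karpelevich \cite{Ka}; see also \cite{Fu} and \cite[Chapters VIII and XIII]{GJT}.

\begin{lemma}\label{representation}
The eigenvalue of a nonzero positive eigenfunction of $\cL$ is $\beta^2-\|\rho\|^2$ for some $\beta\geq0$. The formula
\[
u(x)=\int_{S_\beta\times\cB}p_\xi(x,b)\,d\mu(\xi,b)
\]
gives a bijection between the measures $\mu$ on $S_\beta\times\cB$ and the positive eigenfunctions $u$ with this eigenvalue.
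\end{lemma}

We call $\mu$ the boundary measure of $u$. Its total mass is $u(o)$. If $\mu$ is carried by $\Lambda\times\cB$, with $\Lambda\subset S_\beta$ compact, we say that $u$ has spectrum in $\Lambda$. The positive joint eigenfunctions of the invariant differential operators are those with spectrum in a single point $\{\lambda\}$, and the positive harmonic functions are those with $\lambda=\rho$. For joint eigenfunctions we suppress the variable $\xi$.

The boundary measure \emph{read in the chart $g$} is the measure on $S_\beta\times N$ given by
\begin{equation}\label{chart}
d\mu^g(\xi,n)=\cP_\xi(o,gn)^{-1}d\mu(\xi,gnP).
\end{equation}
The part of $u$ coming from $\Omega_g$ is then $\int\cP_\xi(x,gn)\,d\mu^g(\xi,n)$. For $g=w\in W$ the density in \eqref{chart} is $q_\xi(n)^{-1}$. Since $p_\xi(gx,b)=p_\xi(x,g^{-1}b)p_\xi(go,b)$, the boundary measure of $x\mapsto u(gx)$ is the image of $p_\xi(go,b)\,d\mu(\xi,b)$ under $b\mapsto g^{-1}b$. Read in the chart $g'$, it equals $\mu^{gg'}$.

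We now fix $\lambda\in\fa^*$ and define
\[
\psi_\lambda(na_Yo)=e^{(\lambda-\rho)(Y)},\qquad u_Y(x)=e^{(\rho-\lambda)(Y)}u(a_Yx).
\]
In rank one, $u/\psi_\lambda$ is the function $a^{\beta-\rho}u$ of Theorem \ref{RS}. We have $(u_Y)_{Y'}=u_{Y+Y'}$, $(\psi_\lambda)_Y=\psi_\lambda$ and
\begin{equation}\label{Fscale}
(u/\psi_\lambda)(a_Yx)=u_Y(x)/\psi_\lambda(x).
\end{equation}
Let $\mu_Y$ be the boundary measure of $u_Y$, and $\mu_Y^w=(\mu_Y)^w$. From the identity $a_Ywn=w\,\delta_{w^{-1}Y}(n)\,a_{w^{-1}Y}$ and \eqref{iwasawa} we obtain the basic scaling rule
\begin{equation}\label{scaling}
d\mu_Y^w(\xi,n)=e^{\chi_w^\xi(Y)}d\mu^w(\xi,\delta_{w^{-1}Y}n),\qquad\chi_w^\xi:=w(\xi+\rho)+\rho-\lambda.
\end{equation}

Suppose that $\lambda$ is regular. The normalized Poisson integral of a measure $\tau$ on $N$ is
\[
\cQ_\lambda[\tau](x)=\frac{1}{{\bf c}(\lambda)\psi_\lambda(x)}\int_N\cP_\lambda(x,n)\,d\tau(n).
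\]
We write $\cQ_\lambda f$ when $d\tau=f\,dm$. By \eqref{volume} and \eqref{kernel}, $\cQ_\lambda[m]=1$. Hence $\psi_\lambda$ has spectrum in $\{\lambda\}$, and its boundary measure $\sigma$ is carried by $\Omega_1$ and satisfies $\sigma^1=m/{\bf c}(\lambda)$. It follows that each $\sigma^w$ has the same null sets as $m$. If $\lambda=\rho$, then $\psi_\lambda=1$ and $\sigma^w=m$ for every $w$.

We can now define the notions which enter our theorems.

\begin{definition}\label{defn}
\begin{enumerate}
\item[i)] A \emph{cone} is a set $\Gamma=\{\sum_{j=1}^st_jH_j\mid t_j\ge0\}$, where $s\geq1$ and $H_1,\dots,H_s\in\ch$ are linearly independent. Its linear span is $\fa_\Gamma$. We say that $Y=\sum t_jH_j\to\infty$ in $\Gamma$ if every $t_j\to\infty$. The cone is \emph{regular} if it meets $\fa_+$.
\item[ii)] A function $F$ on $X$ has \emph{$\Gamma$-limit} $L$ at $n_0\in N$ if $F(n_0a_Yx)\to L$ as $Y\to\infty$ in $\Gamma$, uniformly for $x$ in compact subsets of $X$.
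\item[iii)] Let $\lambda$ be regular. The boundary measure $\mu$ of an eigenfunction with spectrum in $\{\lambda\}$ has \emph{strong derivative $L$ at $n_0$ in the chart $w$} if, for every ball $B\subset N$,
\[
\frac{\mu^{n_0w}(\delta_{w^{-1}Y}B)}{\sigma^w(\delta_{w^{-1}Y}B)}\longrightarrow L\qquad\text{as $Y\to\infty$ in }\Gamma.
\]
We then write $D^w\mu(n_0)=L$. For a general eigenfunction the numerator is replaced by
\[
\int_{S_\beta\times\delta_{w^{-1}Y}B}e^{(\xi-\lambda)(w^{-1}Y)}\,d\mu^{n_0w}(\xi,n).
\]
\item[iv)] For a compact set $\Lambda\subset S_\beta$, the set of \emph{essential charts} is
\[
W(\Lambda,\Gamma)=\{w\in W\mid\chi_w^\xi(H_j)\ge0\text{ for some $\xi\in\Lambda$ and some }j\}.
\]
\item[v)] A positive continuous function $\ell$ on $\Gamma$ is \emph{slowly varying} if $\ell(Y+Y')/\ell(Y)\to1$ as $Y\to\infty$ in $\Gamma$, for each $Y'\in\fa_\Gamma$.
\item[vi)] \emph{Normal} convergence of functions is uniform convergence on compact sets. \emph{Weak*} convergence of measures is convergence against compactly supported continuous functions.
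\end{enumerate}
\end{definition}

\begin{remark}
A $\Gamma$-limit is an admissible limit when $\Gamma=\ch$, and a restricted admissible limit when $\Gamma$ is a regular ray. For the eigenfunction $\psi_\lambda\cQ_\lambda[\tau]$, the derivative $D^1\mu(n_0)$ is the ordinary strong derivative
\[
D\tau(n_0)=\lim_{Y\to\infty}\frac{\tau(n_0\delta_YB)}{m(\delta_YB)}.
\]
For harmonic functions $\chi_w^\rho=2w\rho$, so the essential charts of a ray are those in \eqref{intro}. Lastly, by \eqref{scaling} for $\mu$ and for $\sigma$, the quotient in iii) with $n_0=\zero$ equals
\begin{equation}\label{quotient}
\mu_Y^w(S_\beta\times B)/\sigma^w(B).
\end{equation}
\end{remark}

\section{Some auxiliary results}
In this section $\beta\geq0$, a compact set $\Lambda\subset S_\beta$, a cone $\Gamma$ and $\lambda\in\fa^*$ are fixed. All eigenfunctions are positive and have spectrum in $\Lambda$. The first two lemmas are standard, and have counterparts in \cite{RU,RS}.

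\begin{lemma}\label{normal}
\begin{enumerate}
\item[(i)] If $D\subset X$ is compact, then $C_D^{-1}u(o)\le u\le C_Du(o)$ on $D$, for every eigenfunction $u$.
\item[(ii)] A sequence of eigenfunctions which is bounded at one point has a subsequence converging normally to an eigenfunction.
\item[(iii)] Eigenfunctions $u_k$ converge normally to $u$ if and only if their boundary measures $\mu_k$ converge in weak* to the boundary measure $\mu$ of $u$. In that case $\mu_k^w\to\mu^w$ in weak* for all $w\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $p_\xi(x,b)$ is continuous and strictly positive on the compact set $D\times\Lambda\times\cB$. This gives (i), and shows that weak* convergence of the measures implies normal convergence of the functions. Measures of bounded mass on $\Lambda\times\cB$ have a weak* convergent subsequence, which gives (ii). If $u_k\to u$ normally, then every subsequential limit of $\{\mu_k\}$ represents $u$, and so equals $\mu$ by Lemma \ref{representation}. Finally, if $\varphi\in C_c(\Lambda\times N)$, then $(\xi,wnP)\mapsto\varphi(\xi,n)/q_\xi(n)$ extends by zero to a continuous function on $\Lambda\times\cB$. This proves the last assertion.
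\end{proof}

\begin{lemma}\label{balls}
Let $\tau_k$ and $\tau$ be measures on $N$, with $\tau$ absolutely continuous. Then $\tau_k\to\tau$ in weak* if and only if $\tau_k(B)\to\tau(B)$ for every ball $B$.
\end{lemma}
\begin{proof}
The condition is necessary because $\tau(\partial B)=0$. If it holds, then $\{\tau_k\}$ is bounded on compact sets, and it suffices to identify a subsequential weak* limit $\tau'$. For a ball $B$ and a smaller concentric ball $B'$,
\[
\tau(B')\le\tau'(\overline{B'})\le\tau'(B)\le\tau(B).
\]
Letting $B'$ increase to $B$, we see that $\tau$ and $\tau'$ agree on all balls. By the Besicovitch covering theorem they are equal.
\end{proof}

The next estimate shows that mass situated in a bounded part of the chart $w$ grows under rescaling at most at the rate $\chi_w^\xi$.

\begin{lemma}\label{growth}
There is a constant $C_0$ such that, for every eigenfunction $u$ and every $Y\in\fa$,
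\[
u_Y(o)\le C_0\sum_{w\in W}\int_{\Lambda\times wB_0P}e^{\chi_w^\xi(Y)}\,d\mu(\xi,b).
\]
\end{lemma}
\begin{proof}
Let $C_0$ be the supremum of $q_\xi(n)^{-1}$ over $\Lambda\times B_0$. For $(\xi,n)$ in this set, \eqref{kernel} and \eqref{HC} give
\[
p_\xi(a_Yo,wnP)=\frac{\cP_\xi(a_{w^{-1}Y}o,n)}{q_\xi(n)}\le C_0e^{(\xi+\rho)(w^{-1}Y)}.
\]
We multiply by $e^{(\rho-\lambda)(Y)}$, integrate against $\mu$ and use \eqref{cover}.
\end{proof}

We draw two consequences. The first takes the place of the maximal inequality of the rank one theory.

\begin{lemma}\label{drift}
There are $T>0$ and $C$ such that, for every eigenfunction $u$, every $Y\in\fa$ and $1\le j\le s$,
\begin{equation}\label{contraction}
u_{Y+TH_j}(o)\le\frac12u_Y(o)+C\sum_{w\in W(\Lambda,\Gamma)}\mu_Y^w(\Lambda\times B_0).
\end{equation}
Consequently, if $\ell$ is slowly varying and the sum in \eqref{contraction} is $O(\ell(Y))$ as $Y\to\infty$ in $\Gamma$, then so is $u_Y(o)$.
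\end{lemma}
\begin{proof}
As $\Lambda$ is compact, there is $c>0$ such that $\chi_w^\xi(H_j)\le-c$ for all $\xi\in\Lambda$, all $j$ and all $w\notin W(\Lambda,\Gamma)$. We choose $T>0$ with $C_0|W|e^{-cT}\le1/2$, and apply Lemma \ref{growth} to the function $u_Y$ and the vector $TH_j$. Since $\mu_Y$ has mass $u_Y(o)$, the inessential charts contribute at most $u_Y(o)/2$. For the essential ones we use $\mu_Y(\Lambda\times wB_0P)\le\mu_Y^w(\Lambda\times B_0)$, which holds because $q_\xi\le1$. This proves \eqref{contraction}.

Now put $U(Y)=u_Y(o)/\ell(Y)$. By \eqref{contraction} and the hypotheses, there is $t_0>0$ such that
\[
U(Y+TH_j)\le\tfrac34U(Y)+C,\qquad1\le j\le s,
\]
whenever all coordinates of $Y$ in the basis $H_1,\dots,H_s$ are at least $t_0$. Each such $Y$ is reached by steps $TH_j$ from the compact set where all coordinates lie in $[t_0,t_0+T]$. By induction, $U(Y)$ is at most the larger of $4C$ and the maximum of $U$ on that set.
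\end{proof}

The second consequence will prevent mass from escaping from the essential charts in the limit.

\begin{lemma}\label{escape}
Let $W'\subset W$ and $H\in\fa$ be such that $\chi_w^\xi(H)<0$ for all $w\notin W'$ and $\xi\in\Lambda$. If $u_{-tH}(o)$ grows at most polynomially as $t\to\infty$, then $\mu$ is carried by $\Lambda\times\bigcup_{w\in W'}\Omega_w$.
\end{lemma}
\begin{proof}
Let $\mathcal Z=\cB\setminus\bigcup_{w\in W'}\Omega_w$, and let $v\le u$ be the eigenfunction whose boundary measure is the restriction of $\mu$ to $\Lambda\times\mathcal Z$. Since $\mathcal Z$ is $A$-invariant, the boundary measure of $v_{-tH}$ is also carried by $\Lambda\times\mathcal Z$. We apply Lemma \ref{growth} to $v_{-tH}$ and the vector $tH$. The terms with $w\in W'$ vanish, and so
\[
v(o)\le C_0|W|e^{-ct}v_{-tH}(o)\le C_0|W|e^{-ct}u_{-tH}(o),\qquad t>0.
\]
Letting $t\to\infty$ we get $\mu(\Lambda\times\mathcal Z)=v(o)=0$.
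\end{proof}

The remaining two lemmas locate the level sets of the Poisson kernel on $N$.

\begin{lemma}\label{weights}
Let $w\in W$. Then $\omega_i-w\omega_i\ge0$ on $\ch$ for every $i$. If $w\ne1$, there is an $i$ such that $\omega_i-w\omega_i\ge\alpha_i$ on $\ch$.
\end{lemma}
\begin{proof}
As $\omega_i$ is a dominant integral weight for the system of indivisible roots, $\omega_i-w\omega_i=\sum_jk_{ij}\alpha_j$ with integers $k_{ij}\geq0$. If $w\ne1$, then $w\omega_i\ne\omega_i$ for some $i$. For this $i$ the Cauchy-Schwarz inequality gives
\[
\tfrac12k_{ii}\langle\alpha_i,\alpha_i\rangle=\langle\omega_i-w\omega_i,\omega_i\rangle>0,
\]
and so $k_{ii}\ge1$.
\end{proof}

By \eqref{HC}, the group $N$ is the disjoint union of the sets
\[
E_k=\{n\in N\mid k_i\le\omega_i(h(n))<k_i+1,\ 1\le i\le r\},\qquad k\in\Z_{\ge0}^r,
\]
and
\begin{equation}\label{qlevel}
q_\xi\le e^{-\sum_i(\xi_i+\rho_i)k_i}\quad\text{on }E_k.
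\end{equation}

\begin{lemma}\label{level}
\begin{enumerate}
\item[(i)] For each $\epsilon>0$, $m(E_k)\le C_\epsilon e^{\sum_i(\rho_i+\epsilon)k_i}$.
\item[(ii)] There is $\kappa>0$ such that $E_k\subset\delta_{-Y}B_0$ whenever $\alpha_i(Y)\ge k_i+\kappa$ for all $i$. In particular, each $E_k$ is bounded, and $q_\xi$ vanishes at infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{cfunction} with $\xi=\epsilon\sum_i\omega_i$, since then $q_\xi\ge e^{-\sum_i(\rho_i+\epsilon)(k_i+1)}$ on $E_k$.

For (ii), let $\kappa-1$ be an upper bound for all the functions $\omega_i\circ h$ on $B_0$. Let $n\in E_k$ and $n_1=\delta_Yn$. By \eqref{cover}, $n_1\in wn_2Ma_{Y'}N^+$ for some $w\in W$, $n_2\in B_0$ and $Y'\in\fa$, and \eqref{iwasawa} shows that $Y'=h(n_1)-h(n_2)$. Therefore
\[
n=a_{-Y}n_1a_Y\in w\,\delta_{-w^{-1}Y}(n_2)\,M\,a_{Y'+Y-w^{-1}Y}N^+,
\]
and
\[
h(n)=h(\delta_{-w^{-1}Y}n_2)+h(n_1)-h(n_2)+Y-w^{-1}Y.
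\]
Applying $\omega_i$ and using \eqref{HC}, we get for all $i$
\[
\omega_i(h(n))\ge(\omega_i-w\omega_i)(Y)-\kappa+1.
\]
If $w\ne1$, Lemma \ref{weights} gives an $i$ for which the right-hand side is at least $\alpha_i(Y)-\kappa+1\ge k_i+1$. This contradicts $n\in E_k$. Hence $w=1$, and $\delta_Yn=n_2\in B_0$.
\end{proof}

\section{Main theorems}
Let $\beta>0$, let $\lambda\in S_\beta$ be regular, let $\Lambda\subset S_\beta$ be a compact set containing $\lambda$, and let $\Gamma$ be a cone. We assume that
\begin{equation}\label{separation}
\text{no element of $\Lambda$ other than $\lambda$ agrees with $\lambda$ on $\Gamma$.}
\end{equation}
This is automatic for joint eigenfunctions, where $\Lambda=\{\lambda\}$. For arbitrary eigenfunctions of $\cL$ we take $\Lambda=S_\beta$. Then \eqref{separation} holds, by the Cauchy-Schwarz inequality, as soon as $\Gamma$ contains the vector dual to $\lambda$. In particular, it always holds for $\Gamma=\ch$.

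\begin{theorem}\label{main}
Let $n_0\in N$ and $L\in[0,\infty)$. Let $u$ be a positive eigenfunction of $\cL$ with spectrum in $\Lambda$ and boundary measure $\mu$, and put $F=u/\psi_\lambda$.
\begin{enumerate}
\item[(i)] If $F(n_0a_Yx)\to L$ as $Y\to\infty$ in $\Gamma$, for each $x$ in some nonempty open subset of $X$, then $F$ has $\Gamma$-limit $L$ at $n_0$, and $D^w\mu(n_0)=L$ for every $w\in W$.
\item[(ii)] If $D^w\mu(n_0)=L$ for every $w\in W(\Lambda,\Gamma)$, then $F$ has $\Gamma$-limit $L$ at $n_0$.
\item[(iii)] No chart can be omitted from (ii). For each $w\in W(\Lambda,\Gamma)$ there is a $u$ as above such that $D^{w'}\mu(n_0)=L$ for all $w'\in W\setminus\{w\}$, while $F(n_0a_{Y_k}o)\to\infty$ along some sequence $Y_k\to\infty$ in $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The function $\psi_\lambda$ is $N$-invariant, and the boundary measure of $x\mapsto u(n_0x)$ read in the chart $w$ is $\mu^{n_0w}$. So we may take $n_0=\zero$. By \eqref{Fscale}, $F$ then has $\Gamma$-limit $L$ exactly when $u_Y\to L\psi_\lambda$ normally. By \eqref{quotient} and Lemma \ref{balls}, $D^w\mu(\zero)=L$ exactly when
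\begin{equation}\label{marginal}
\mu_Y^w(\Lambda\times\cdot\,)\longrightarrow L\sigma^w\quad\text{in weak* on $N$, as $Y\to\infty$ in }\Gamma.
\end{equation}

We begin with (i). Let $Y_k\to\infty$ in $\Gamma$. The sequence $\{u_{Y_k}\}$ converges pointwise to $L\psi_\lambda$ on an open set. By Lemma \ref{normal}, each of its subsequences has a further subsequence converging normally to an eigenfunction $v$. Eigenfunctions of $\cL$ are real analytic, so $v=L\psi_\lambda$ on $X$. It follows that $u_Y\to L\psi_\lambda$ normally. Lemma \ref{normal} (iii) now yields \eqref{marginal} for every $w$.

We turn to (ii). By hypothesis, the sum in \eqref{contraction} stays bounded as $Y\to\infty$ in $\Gamma$. By Lemma \ref{drift} with $\ell=1$, there is $C_1$ such that $u_Y(o)\le C_1$ whenever all coordinates of $Y\in\Gamma$ are large. In view of Lemma \ref{normal} (ii), it is enough to show that if $Y_k\to\infty$ in $\Gamma$ and $u_{Y_k}\to v$ normally, then the boundary measure $\nu$ of $v$ is $L\sigma$.

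For fixed $Y\in\fa_\Gamma$ we have $Y_k+Y\to\infty$ in $\Gamma$, and $u_{Y_k+Y}\to v_Y$ normally. Hence, by \eqref{marginal} and Lemma \ref{normal} (iii),
\begin{equation}\label{limit}
v_Y(o)\le C_1\quad\text{and}\quad\nu_Y^w(\Lambda\times\cdot\,)=L\sigma^w,\qquad Y\in\fa_\Gamma,\ w\in W(\Lambda,\Gamma).
\end{equation}
The first relation and Lemma \ref{escape}, with $H=H_1$, show that $\nu$ is carried by the essential charts. The second, with $Y=0$, shows that the projection of $\nu$ to $\cB$ is absolutely continuous on each essential chart. Since $\Omega_1$ has full measure, $\nu$ is carried by $\Lambda\times\Omega_1$.

The chart $1$ is essential, because $\chi_1^\lambda=2\rho$. For $w=1$, the relations \eqref{limit} and \eqref{scaling} give
\[
\int_{\Lambda\times E}e^{(\xi-\lambda)(Y)}\,d\nu^1(\xi,n)=L\sigma^1(E)
\]
for all $Y\in\fa_\Gamma$ and all bounded Borel sets $E\subset N$. Taking $Y=0$ and $Y=\pm H_j$, we obtain
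\[
\int_{\Lambda\times E}\left[\cosh\left((\xi-\lambda)(H_j)\right)-1\right]d\nu^1(\xi,n)=0,\qquad1\le j\le s.
\]
So $\xi$ agrees with $\lambda$ on $\Gamma$ for $\nu^1$-almost all $(\xi,n)$. By \eqref{separation}, $\nu^1$ is carried by $\{\lambda\}\times N$. Thus $\nu^1=L\sigma^1$ and $\nu=L\sigma$, which proves (ii).

In (iii) we may take $L=0$, since we can add $L\psi_\lambda$ afterwards. It suffices to find $u$ such that $D^{w'}\mu(\zero)=0$ for $w'\ne w$, and $u_{tH}(o)\to\infty$ as $t\to\infty$ for some $H\in\{H_1,\dots,H_s\}$. Indeed, Lemma \ref{normal} (i) then gives $u_{Y+tH}(o)\to\infty$ for each fixed $Y$, and this produces the sequence $\{Y_k\}$.

Suppose first that $\chi_w^\xi(H)>0$ for some $\xi\in\Lambda$ and some $H=H_j$. We take for $\mu$ the unit mass at $(\xi,wP)$. Then $\mu^{w'}=0$ for $w'\ne w$, and $u_{tH}(o)=e^{t\chi_w^\xi(H)}\to\infty$.

In the remaining case $\chi_w^\xi\le0$ on $\Gamma$ for all $\xi\in\Lambda$, and we can fix $\xi\in\Lambda$ and $H=H_j$ with $\chi_w^\xi(H)=0$. If $w^{-1}H$ belonged to $\ch$, it would equal $H$, and we would have $\chi_w^\lambda(H)=2\rho(H)>0$. Hence $\alpha_i(w^{-1}H)<0$ for some $i$. The root $\gamma=-w\alpha_i$ is positive at $H$. It is therefore a positive root, and $\gamma(Y)\to\infty$ as $Y\to\infty$ in $\Gamma$. We choose a nonzero $V\in\fg_{-\alpha_i}$ and put
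\[
u(x)=\sum_{k=1}^\infty\frac1k\,\cP_\xi\left(x,w\exp(e^kV)\right).
\]
By \eqref{rankone}, $q_\xi(\exp(tV))\le C/t$ for $t>0$, so the series converges. By \eqref{scaling}, $\mu_Y$ consists of the masses
\[
\frac1k\,e^{\chi_w^\xi(Y)}q_\xi\left(\exp(e^{k-\gamma(Y)}V)\right)\quad\text{at the points}\quad w\exp(e^{k-\gamma(Y)}V)P,\quad k\geq1.
\]
In particular,
\[
u_{tH}(o)\ge c\sum_{1\le k\le t\gamma(H)}\frac1k\longrightarrow\infty.
\]
On the other hand, let $w'\ne w$ and let $B$ be a ball. The compact set $w'\overline BP$ does not contain $wP$. So it can contain the $k$-th point only if $k\ge\gamma(Y)-C_B$. For $Y\in\Gamma$ with $\gamma(Y)$ large, it follows that
\[
\mu_Y^{w'}(\Lambda\times B)\le C\sum_{k\ge\gamma(Y)-C_B}\frac{e^{\gamma(Y)-k}}{k}\le\frac{C}{\gamma(Y)},
\]
with constants depending on $B$. Thus $D^{w'}\mu(\zero)=0$, as required.
\end{proof}

We can now say exactly when Theorem \ref{RS} remains true word for word.

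\begin{corollary}\label{onechart}
Let $\lambda$ be regular. The condition $D^1\mu(n_0)=L$ is equivalent to $u/\psi_\lambda$ having $\Gamma$-limit $L$ at $n_0$, for all positive $u$ with spectrum in $\{\lambda\}$, if and only if
\begin{equation}\label{threshold1}
(\lambda_i+\rho_i)\alpha_i(H_j)>2\rho(H_j)\qquad\text{for all $i$ and }j.
\end{equation}
For harmonic functions this happens if and only if $X$ has rank one.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the equivalence holds precisely when $1$ is the only essential chart. We have
\[
\chi_w^\lambda=2\rho-\sum_i(\lambda_i+\rho_i)(\omega_i-w\omega_i).
\]
If $w$ is the reflection in $\alpha_i$, this equals $2\rho-(\lambda_i+\rho_i)\alpha_i$. For any $w\ne1$, it is bounded above on $\ch$ by one of these $r$ functionals, by Lemma \ref{weights}. This proves the first assertion. If $r=1$, then $2\rho=\rho_1\alpha_1$, and \eqref{threshold1} holds. If $r\ge2$ and $H\in\ch$, then
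\[
2\rho(H)\ge\sum_i\rho_i\alpha_i(H)\ge2\min_i\rho_i\alpha_i(H),
\]
so \eqref{threshold1} fails for $\lambda=\rho$.
\end{proof}

We ask next whether the charts $w\ne1$ can be traded for a maximal function condition in the chart $1$. Let $\Gamma$ be a regular cone and $1\le p<\infty$. For $d\tau=f\,dm$ we put
\[
\cM_p\tau(n_0)=\cM_pf(n_0)=\sup_{Y\in\fa_\Gamma}\left(\frac1{m(\delta_YB_0)}\int_{n_0\delta_YB_0}f^p\,dm\right)^{1/p}.
\]
For $p=1$ we allow any measure $\tau$, and replace the integral by $\tau(n_0\delta_YB_0)$. Thus $\cM_1$ is the Hardy-Littlewood maximal operator if $\Gamma$ is a ray, and the strong maximal operator if $\Gamma=\ch$. The role of the homogeneous dimension is played by the $r$ numbers
\[
Q_i=\min\{2\rho(H)\mid H\in\fa_\Gamma\cap\ch,\ \alpha_i(H)=1\}.
\]

\begin{theorem}\label{local}
Let $\lambda$ and $\Gamma$ be regular, and let $1\le p<\infty$.
\begin{enumerate}
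\item[(i)] Suppose that
\begin{equation}\label{threshold}
p\lambda_i+\rho_i>Q_i\qquad\text{for all }i.
\end{equation}
Then, for all $\tau$ as above and all $n_0\in N$,
\[
\sup_{Y\in\fa_\Gamma}\cQ_\lambda[\tau](n_0a_Yo)\le C\cM_p\tau(n_0).
\]
If the right-hand side is finite, then $\cQ_\lambda[\tau]$ has $\Gamma$-limit $L\in[0,\infty)$ at $n_0$ if and only if $D\tau(n_0)=L$.
\item[(ii)] Suppose that \eqref{threshold} fails. Then there is a compactly supported $f\geq0$ in $L^p(N)$ such that $\cM_pf(\zero)<\infty$ and
\begin{equation}\label{lebesgue}
\frac1{m(\delta_YB_0)}\int_{\delta_YB_0}f^p\,dm\longrightarrow0\qquad\text{as $Y\to\infty$ in }\Gamma,
\end{equation}
while $\cQ_\lambda f(a_{Y_j}o)\to\infty$ along some sequence $Y_j\to\infty$ in $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T_i$ be a vector at which the minimum defining $Q_i$ is attained.

To prove (i), we may assume that $n_0=\zero$ and $\cM_p\tau(\zero)<\infty$. For $Y\in\fa_\Gamma$ we put $\tau_Y(E)=e^{2\rho(Y)}\tau(\delta_YE)$. Then $\cM_p\tau_Y(\zero)=\cM_p\tau(\zero)$, and by \eqref{kernel},
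\begin{equation}\label{Qformula}
\cQ_\lambda[\tau](a_Yo)={\bf c}(\lambda)^{-1}\int_Nq_\lambda\,d\tau_Y.
\end{equation}
For $k\in\Z^r_{\ge0}$, let $Y(k)=\sum_i(k_i+\kappa)T_i\in\fa_\Gamma$. By Lemma \ref{level} (ii), $E_k\subset\delta_{-Y(k)}B_0$. H\"older's inequality therefore gives
\[
\tau_Y(E_k)\le m(E_k)^{1-1/p}\,m(\delta_{-Y(k)}B_0)^{1/p}\,\cM_p\tau(\zero),
\]
the first factor being absent if $p=1$. By \eqref{volume}, $m(\delta_{-Y(k)}B_0)=Ce^{\sum_iQ_ik_i}$. Using \eqref{qlevel} and Lemma \ref{level} (i), we conclude that
\begin{equation}\label{tight}
\int_{E_k}q_\lambda\,d\tau_Y\le C_\epsilon\,\cM_p\tau(\zero)\exp\left(-\sum_i\Big(\frac{p\lambda_i+\rho_i-Q_i}{p}-\epsilon\Big)k_i\right).
\end{equation}
For small $\epsilon$ the right-hand side is summable in $k$, and the maximal inequality follows.

Now let $u=\psi_\lambda\cQ_\lambda[\tau]$. Identifying $\Omega_1$ with $N$, we have $d\mu_Y={\bf c}(\lambda)^{-1}q_\lambda\,d\tau_Y$. Suppose that $D\tau(\zero)=L$. Then $\tau_Y\to Lm$ in weak* on $N$, by Lemma \ref{balls}. By \eqref{tight}, the mass of $\mu_Y$ outside a large ball of $N$ is small, uniformly in $Y\in\fa_\Gamma$. Hence $\mu_Y\to L\sigma$ in weak* on $\cB$, and $u_Y\to L\psi_\lambda$ normally, by Lemma \ref{normal}. The converse implication is contained in Theorem \ref{main} (i).

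To prove (ii), we fix $i$ with $p\lambda_i+\rho_i\le Q_i$. Let $N_i=\exp(\fg_{-\alpha_i}\oplus\fg_{-2\alpha_i})$, and let $N'$ be the normal subgroup of $N$ belonging to the other negative roots. Then $N=N'N_i$, and $m$ is the product of Haar measures on the two factors. Let $\pi_j(n)$ be the component of $\log n$ in $\fg_{-\alpha_j}$. Each $\pi_j$ is a homomorphism, and $\pi_j\circ\delta_Y=e^{-\alpha_j(Y)}\pi_j$. We choose compact sets $D'\subset N'$ and $D_i\subset N_i$, of positive Haar measure in these groups, such that
\[
\|\pi_j\|\ge1\ \text{ on $D'$ for all }j\ne i,\qquad1\le\|\pi_i\|\le2\ \text{ on }D_i.
\]
For integers $k\ge1$ we put $U_k=D'\,\delta_{-kT_i}(D_i)$. On $U_k$ we have $e^k\le\|\pi_i\|\le2e^k$, so these sets are disjoint. Moreover,
\begin{equation}\label{tubes}
m(U_k)=ce^{\rho_ik},\qquad q_\lambda\ge ce^{-(\lambda_i+\rho_i)k}\ \text{ on }U_k.
\end{equation}
Indeed, the inequality holds on $\delta_{-kT_i}(D_i)$ by \eqref{rankone}, and by \eqref{iwasawa}, left multiplication by elements of $D'$ changes $h$ by a bounded amount. We define
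\[
g_J=\sum_{k=1}^Je^{(Q_i-\rho_i)k/p}\,{\bf 1}_{U_k},\qquad J\ge1.
\]
By \eqref{tubes} and the choice of $i$,
\begin{equation}\label{large}
\int_Ng_Jq_\lambda\,dm\ge c\sum_{k=1}^Je^{(Q_i-\rho_i-p\lambda_i)k/p}\ge cJ.
\end{equation}

We claim that $\cM_pg_J(\zero)\le C$, independently of $J$. Let $R\ge1$ bound all $\|\pi_j\|$ on $B_0$, and fix $Y_*\in\Gamma$ with $\alpha_j(Y_*)\ge\log R$ for all $j$. Suppose that $Y\in\fa_\Gamma$ and that $\delta_{-Y}B_0$ meets $U_k$. Then $Re^{\alpha_j(Y)}\ge1$ for all $j$, and $Re^{\alpha_i(Y)}\ge e^k$. So $Y+Y_*$ lies in $\fa_\Gamma\cap\ch$ and $\alpha_i(Y+Y_*)\ge k$. By the definition of $Q_i$, this forces $Q_ik\le2\rho(Y+Y_*)$. Consequently,
\[
\int_{\delta_{-Y}B_0}g_J^p\,dm\le C\sum_{1\le k\le2\rho(Y+Y_*)/Q_i}e^{Q_ik}\le Ce^{2\rho(Y)}=Cm(\delta_{-Y}B_0),
\]
which proves the claim.

Since $\Gamma$ is regular, we can choose $Y_j\to\infty$ in $\Gamma$ such that $f_j=g_{4^j}\circ\delta_{-Y_j}$ is supported in $B_0$. We put $f=\sum_{j\ge1}2^{-j}f_j$. As $\cM_pf_j(\zero)=\cM_pg_{4^j}(\zero)\le C$, Minkowski's inequality gives $\cM_pf(\zero)<\infty$, and in particular $f\in L^p(N)$. Each $f_j$ vanishes near $\zero$, so the same inequality, applied to the tails of the series, gives \eqref{lebesgue}. Finally, by \eqref{Qformula} and \eqref{large},
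\[
\cQ_\lambda f(a_{Y_j}o)\ge c2^{-j}\int_Ng_{4^j}q_\lambda\,dm\ge c2^j.\qedhere
\]
\end{proof}

Given $H\in\fa_+$, we call $n_0$ an $L^p$-Lebesgue point of $f$ if the mean value of $|f-f(n_0)|^p$ over $n_0\delta_{tH}B_0$ tends to zero as $t\to\infty$.

\begin{corollary}\label{examples}
\begin{enumerate}
\item[(i)] Let $\lambda$ be regular, $H\in\fa_+$ and $1\le p<\infty$. The function $\cQ_\lambda f$ has restricted admissible limit $f(n_0)$ in the direction $H$ at every $L^p$-Lebesgue point $n_0$ of every $f\in L^p(N)$ if and only if
\[
p>\max_{1\le i\le r}\frac1{\lambda_i}\left(\frac{2\rho(H)}{\alpha_i(H)}-\rho_i\right).
\]
\item[(ii)] The harmonic function $\cQ_\rho[\tau]$ has an admissible limit at every point where $\tau$ has a strong derivative and a finite strong maximal function, for all measures $\tau$, if and only if $X$ is a product of spaces of rank one.
\end{enumerate}
\end{corollary}
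\begin{proof}
For a ray, $Q_i=2\rho(H)/\alpha_i(H)$. If $n_0$ is an $L^p$-Lebesgue point of $f\in L^p(N)$, then $g=|f-f(n_0)|$ has strong derivative zero at $n_0$, and $\cM_pg(n_0)$ is finite. Since $|\cQ_\lambda f-f(n_0)|\le\cQ_\lambda g$, part (i) follows from Theorem \ref{local}.

In (ii) we have $\Gamma=\ch$, and \eqref{threshold} reads $2\rho_i>Q_i$, where $Q_i$ is now the coefficient of $\alpha_i$ in $2\rho$. For a product of spaces of rank one, $Q_i=\rho_i$. Otherwise there are distinct simple roots $\alpha_i$ and $\alpha_j$ which are not orthogonal. Let $\alpha\neq\alpha_i$ be the image of $\alpha_i$ under the reflection in $\alpha_j$. It is a positive root in which $\alpha_i$ has coefficient one, and $\alpha$, $2\alpha$ have the same multiplicities as $\alpha_i$, $2\alpha_i$. Hence $Q_i\ge2\rho_i$.
\end{proof}

\begin{remark}
For $SL(l,\R)/SO(l)$ we have $\rho_i=1$. In the direction of $\rho$, every $Q_i$ equals $(l^3-l)/6$, which gives the exponent quoted in the introduction. For $\Gamma=\ch$ we have $Q_i=i(l-i)$. So Poisson integrals are dominated pointwise by the strong maximal function $\cM_pf$ if and only if $p>\lfloor l^2/4\rfloor-1$. By contrast, almost everywhere convergence holds for all $p>1$ \cite{St,Sj1}.
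\end{remark}

It remains to consider $\beta=0$. Here $S_0=\{0\}$ and we take $\lambda=0$. The kernel $q_0$ is not integrable, and the size of an eigenfunction is to be compared with that of the ground spherical function, as in \cite{Sj2}. By \cite{An}, the latter is comparable at $a_Yo$, $Y\in\ch$, to $e^{-\rho(Y)}\ell(Y)$, where
\[
\ell(Y)=\prod_\alpha(1+\alpha(Y)),
\]
the product being over the positive indivisible roots. The function $\ell$ is slowly varying on every regular cone, and $\ell(Y+Y')\le\ell(Y)\ell(Y')$ on $\ch$.

\begin{theorem}\label{bottom}
Let $u$ be a positive eigenfunction of $\cL$ with eigenvalue $-\|\rho\|^2$ and boundary measure $\mu$, and put $F=u/\psi_0$. Let $\Gamma$ be a regular cone, $n_0\in N$ and $L\in[0,\infty)$. The following are equivalent, all limits being taken as $Y\to\infty$ in $\Gamma$.
\begin{enumerate}
\item[(i)] $F(n_0a_Yo)/\ell(Y)\to L$.
\item[(ii)] $F(n_0a_Yx)/\ell(Y)\to L$, uniformly for $x$ in compact subsets of $X$.
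\item[(iii)] The measure $\mu$ is carried by $\Omega_{n_0w_0}$, and $\mu^{n_0w_0}(\delta_{w_0Y}B_0)/\ell(Y)\to L$.
\end{enumerate}
\end{theorem}
\begin{proof}
As before, we take $n_0=\zero$. We fix $H\in\Gamma$ such that $H'=-w_0H$ satisfies $\alpha_i(H')\ge1$ for all $i$. We have $\chi_w^0=\rho-ww_0\rho$. So $\chi^0_{w_0}=0$, while $\chi_w^0(H)>0$ for $w\ne w_0$, by Lemma \ref{weights}. By Lemma \ref{escape}, applied to $-H$ and $W'=\{w_0\}$, an eigenfunction $v$ for which $v_{tH}(o)$ grows at most polynomially as $t\to\infty$ has its boundary measure carried by $\Omega_{w_0}$. We note also that $\mu_Y^{w_0}(E)=\mu^{w_0}(\delta_{w_0Y}E)$, by \eqref{scaling}. Lastly, $\psi_0=\cP_0(\cdot,w_0)$, because $w_0^{-1}Nw_0=N^+$. Thus the boundary measure of $\psi_0$ is the unit mass at $w_0P$.

Assume (i). By Lemma \ref{normal}, to prove (ii) it suffices to show that if $Y_k\to\infty$ in $\Gamma$ and $u_{Y_k}/\ell(Y_k)\to v$ normally, then $v=L\psi_0$. As $\ell$ is slowly varying, $v_{tH}(o)=L$ for all $t\in\R$. Hence the boundary measure $\nu$ of $v$ is carried by $\Omega_{w_0}$, and
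\[
\int_Nq_0(\delta_{tH'}n)\,d\nu^{w_0}(n)=v_{tH}(o)=L,\qquad t\in\R.
\]
As $t\to\infty$ the integrand tends to $1$, so $\nu^{w_0}(N)\le L$ by Fatou's lemma. As $t\to-\infty$ it tends to $0$ except at $\zero$, by Lemma \ref{level}, so $\nu^{w_0}(\{\zero\})=L$ by dominated convergence. Therefore $v=L\psi_0$.

Assume (ii). By Lemma \ref{normal} (iii), $\mu_Y^{w_0}/\ell(Y)$ converges in weak* to the mass $L$ at $\zero$, which gives the limit in (iii). Since $u_{tH}(o)=O(\ell(tH))$, the measure $\mu$ is carried by $\Omega_{w_0}$.

Assume (iii), and put $\tau_Y=\mu_Y^{w_0}/\ell(Y)$. For each $t\in\R$,
\[
\tau_Y(\delta_{-tH'}B_0)=\frac{\mu^{w_0}(\delta_{w_0(Y+tH)}B_0)}{\ell(Y)}\longrightarrow L.
\]
The sets $\delta_{-tH'}B_0$ exhaust $N$ as $t\to\infty$ and shrink to $\zero$ as $t\to-\infty$. Hence $\tau_Y$ converges in weak* to the mass $L$ at $\zero$. Once all coordinates of $Y$ are large, the same quotient is at most $(L+1)\ell(tH)$ for all $t\ge0$. Taking $t=\kappa+\sum_ik_i$ and using Lemma \ref{level} (ii) and \eqref{qlevel}, we get
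\[
\int_{E_k}q_0\,d\tau_Y\le(L+1)\,\ell\Big(\big(\kappa+\sum_ik_i\big)H\Big)\,e^{-\sum_i\rho_ik_i}.
\]
The right-hand side is summable in $k$ and independent of $Y$. It follows that
\[
\frac{F(a_Yo)}{\ell(Y)}=\int_Nq_0\,d\tau_Y\longrightarrow Lq_0(\zero)=L,
\]
which is (i).
\end{proof}

\begin{remark}
Condition (iii) involves the dilates of a single centered ball, so Theorem \ref{bottom} is an analogue of the theorem of Loomis and Rudin on normal limits and symmetric derivatives. For harmonic functions that theorem already fails on complex hyperbolic spaces \cite[Example 5.4.13]{Ru2}.
\end{remark}

\begin{remark}
Section 3 requires no assumption on $\lambda\in\fa^*$, and it yields a criterion for other normalizations and for nonconstant limits. Let $u$ have spectrum in $\Lambda$, and let $\ell$ be any slowly varying function on a cone $\Gamma$. Then $u_Y/\ell(Y)$ converges normally as $Y\to\infty$ in $\Gamma$ if and only if $\mu_Y^w/\ell(Y)$ converges in weak* for every $w\in W(\Lambda,\Gamma)$. Necessity follows from Lemma \ref{normal}. Conversely, $u_Y(o)/\ell(Y)$ stays bounded by Lemma \ref{drift}. The boundary measures of any two subsequential limits agree on the essential charts, and they are carried by these charts by Lemma \ref{escape}, so the two limits coincide.
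\end{remark}

\end{document}
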